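\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}

\title{Existence and Nonexistence of Tutte Partitions of $q$-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05A30, 05D40, 05E45}

\begin{document}

\begin{abstract}
Tutte partitions are the interval partitions of the subspace lattice by which the Tutte polynomial of a $q$-matroid is defined. We show that they need not exist, whatever the value of $q$. In fact, apart from trivial cases, a $q$-matroid on $\Fq^n$ can have a Tutte partition only if its rank and its corank are both at least a fixed positive multiple of $n-1$. In the other direction, the uniform $q$-matroid of rank $r$ on $\Fq^{2r}$ has a Tutte partition for all $r$ when $q\ge 16$. We also show that shellable $q$-complexes need not be partitionable.
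\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a matroid can be read off from a partition of a Boolean lattice. By a theorem of Crapo \cite{Cr}, the subsets of the ground set split into intervals $[A,B]$ such that $A$ is independent, $B$ is spanning, and the minor carried by $[A,B]$ consists of loops and coloops. An interval with $i$ coloops and $j$ loops contributes $x^iy^j$, and the sum of these monomials is the Tutte polynomial. A closely related fact is that a shellable simplicial complex is \emph{partitionable}, i.e., it is a disjoint union of intervals whose upper ends are facets. An account of both topics is given by Bj\"orner \cite{Bj}.

For the $q$-matroids of Jurrius and Pellikaan \cite{JP}, the Boolean lattice gives way to the lattice of subspaces of $\Fq^n$. Bollen, Crapo and Jurrius \cite{BCJ} proposed to define a Tutte polynomial in this setting by partitioning the lattice into so-called prime-free minors. Byrne and Fulcher \cite{BF} identified the appropriate partitions, named them \emph{Tutte partitions}, and proved that all Tutte partitions of a $q$-matroid give the same polynomial. They also proved that a Tutte partition exists whenever the lattice has a proper interval decomposition in the sense of Hitzemann and Hochst\"attler \cite{HH}. That hypothesis can fail; for $q=2$ it holds only when $n\le 4$. The basic question of whether every $q$-matroid has a Tutte partition was thus left open.

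We answer this question in the negative for every prime power $q$. More precisely, let $p$ be the characteristic of $\Fq$. We find an explicit constant $\gamma_p>0$ such that a $q$-matroid of rank $r$ on $\Fq^n$ with a Tutte partition is either prime-free, which is a trivial case, or satisfies $\min\{r,n-r\}\ge\gamma_p(n-1)$. Hence only finitely many nontrivial $q$-matroids of a given rank have a Tutte partition. Counterexamples occur in small dimensions as well: the uniform $q$-matroid of rank one on $\F_2^n$ has a Tutte partition if and only if $n\le5$.

The obstruction really concerns the ratio of $r$ to $n$, and not the size of $n$. Indeed, we show that for $q\ge16$ the uniform $q$-matroid of rank $r$ on $\Fq^{2r}$ has a Tutte partition for every $r$. For large $r$ these partitions lie outside the scope of the construction in \cite{BF}.

Similar results hold for $q$-complexes. Ghorpade, Pratihar and Randrianarisoa \cite{GPR} proved that the independent subspaces of a $q$-matroid form a shellable $q$-complex, and they decomposed any shellable $q$-complex into pieces that play the role of intervals. It turns out that a decomposition into genuine intervals can be impossible. For every $q$, the $q$-complex of all subspaces of $\Fq^n$ of dimension at most $r$ is partitionable if $n\ge 2r+6$, and it is not partitionable if $0<n-r<\gamma_p(n-1)$.

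The negative results come from a rank argument in characteristic $p$, modeled on the one that Blokhuis and Moorhouse \cite{BM} used to rule out ovoids. We combine it with the entrywise product of a matrix and its transpose, a device familiar from minrank bounds (see, e.g., \cite{LS}), and we count monomials as in \cite{EG}. The positive results for large $n$ come from a random greedy construction.

Section~\ref{sec:prelim} contains the definitions. The rank argument is given in Section~\ref{sec:rank} and applied to $q$-matroids and $q$-complexes in Section~\ref{sec:non}. Uniform $q$-matroids of rank or corank one are the subject of Section~\ref{sec:one}, and the random construction occupies Section~\ref{sec:random}.

\section{Preliminaries}\label{sec:prelim}

Let $q=p^e$ with $p$ prime, and let $E$ be a vector space of dimension $n$ over $\Fq$. For a finite-dimensional $\Fq$-vector space $V$, we write $\LL(V)$ for its lattice of subspaces. A \emph{point} is a subspace of dimension $1$. If $A\subseteq B$ are subspaces, then $[A,B]:=\{X: A\subseteq X\subseteq B\}$ is the \emph{interval} with \emph{lower end} $A$ and \emph{upper end} $B$. The subspaces common to two intervals $[A,B]$ and $[A',B']$ are those between $A+A'$ and $B\cap B'$, and so
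\begin{equation}\label{eq:meet}
[A,B]\cap[A',B']\ne\emptyset\iff A\subseteq B' \text{ and } A'\subseteq B .
\end{equation}

\begin{defn}
A \emph{$q$-matroid} is a pair $M=(E,\rho)$ in which $\rho:\LL(E)\to\mathbb{Z}$ is order-preserving and satisfies, for all $X,Y\in\LL(E)$,
\[
0\le\rho(X)\le\dim X\quad\text{and}\quad \rho(X+Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y).
\]
Its \emph{rank} is $\rho(E)$ and its \emph{corank} is $n-\rho(E)$. A subspace $X$ is \emph{independent} if $\rho(X)=\dim X$ and \emph{spanning} if $\rho(X)=\rho(E)$. A \emph{loop} is a point of rank $0$.
\end{defn}

Every interval $[A,B]$ carries a \emph{minor} of $M$, namely the $q$-matroid on $B/A$ with rank function $X/A\mapsto\rho(X)-\rho(A)$. The minors on $[0,F]$ and $[F,E]$ are denoted by $M|F$ and $M/F$, respectively. The following definition is from \cite{BF}.

\begin{defn}\label{def:tutte}
Let $M=(E,\rho)$ be a $q$-matroid. A \emph{prime diamond} is an interval $[X,Y]$ such that $\dim Y=\dim X+2$ and $\rho(Z)=\rho(X)+1$ for every $Z\in[X,Y]$ other than $X$. An interval is \emph{prime-free} if it contains no prime diamond, and $M$ is prime-free if $\LL(E)$ is. A \emph{Tutte partition} of $M$ is a partition of $\LL(E)$ into prime-free intervals, each having an independent lower end and a spanning upper end.
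\end{defn}

A prime-free $q$-matroid has the Tutte partition $\{\LL(E)\}$. These $q$-matroids correspond to the matroids made of loops and coloops, as the following description shows (cf.\ \cite{BCJ,BF}).

\begin{lem}
If $M=(E,\rho)$ is prime-free, then there is a subspace $L$ such that $\rho(X)=\dim X-\dim(X\cap L)$ for all $X\in\LL(E)$.
\end{lem}

\begin{proof}
Let $L$ be the sum of all loops. By submodularity, $\rho(X+L)=\rho(X)$ for every $X$. So it is enough to see that every $X$ with $X\cap L=0$ is independent. A minimal counterexample $X$ has dimension at least $2$, and all its proper subspaces are independent. Then $[X',X]$ is a prime diamond for any $X'$ of codimension $2$ in $X$, contrary to the hypothesis.
\end{proof}

\begin{exa}\label{exa:uniform}
For $0<r<n$, the \emph{uniform $q$-matroid} $U_q(r,n)$ has rank function $\rho(X)=\min\{r,\dim X\}$. Its prime diamonds are the intervals $[X,Y]$ with $\dim X=r-1$ and $\dim Y=r+1$. Hence its Tutte partitions are exactly the partitions of $\LL(E)$ into intervals having at least one end of dimension $r$. Passing to annihilators in the dual space, we see that $U_q(r,n)$ has a Tutte partition if and only if $U_q(n-r,n)$ has one.
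\end{exa}

\begin{defn}
A \emph{$q$-complex} on $E$ is a subset of $\LL(E)$ that is closed under taking subspaces. Its maximal members are its \emph{facets}, and it is \emph{pure of dimension $r$} if they all have dimension $r$. A pure $q$-complex is \emph{partitionable} if it is a disjoint union of intervals whose upper ends are facets.
\end{defn}

The independent subspaces of a $q$-matroid $M$ of rank $r$ form a pure $q$-complex $\Delta_M$ of dimension $r$. By \cite[Theorem 4.4]{GPR}, it is shellable in the sense of Alder \cite{Al}; the definition of shellability will not be needed. For $M=U_q(r,n)$ this is the $q$-complex
\[
\Delta_q(r,n):=\{X\in\LL(E):\dim X\le r\}.
\]
If $U_q(r,n)$ has a Tutte partition, then $\Delta_q(r,n)$ is partitionable: simply intersect each interval with $\Delta_q(r,n)$.

Finally, we record some facts about the Gaussian binomial coefficients $\gb{m}{k}$, which count the $k$-dimensional subspaces of $\Fq^m$. Put $\kappa:=\prod_{i\ge1}(1-q^{-i})^{-1}$. The usual product formula shows that for nonnegative integers $m,k,h$,
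\begin{equation}\label{eq:gauss}
\gb{m}{k}\le\kappa\, q^{k(m-k)}\qquad\text{and}\qquad \gb{m}{k}\le q^{-hk}\gb{m+h}{k}.
\end{equation}
We have $\kappa^{-1}\ge\frac12\big(1-\sum_{i\ge2}2^{-i}\big)$ as well as $\kappa^{-1}\ge1-\sum_{i\ge1}q^{-i}$. Thus $\kappa\le4$ for all $q$, and $\kappa\le15/14$ if $q\ge16$. The numbers $G_m:=|\LL(\Fq^m)|$ satisfy the recurrence of Goldman and Rota \cite{GR}:
\begin{equation}\label{eq:GR}
G_m=2G_{m-1}+(q^{m-1}-1)G_{m-2}\qquad\text{for } m\ge2.
\end{equation}

\section{Disjoint Families of Intervals}\label{sec:rank}

In a Boolean lattice, the empty set and the singletons can be covered by disjoint intervals whose upper ends each miss just one element. We show in this section that nothing of the kind is possible in a large subspace lattice. The relevant constant is
\begin{equation}\label{eq:gamma}
\gamma_p:=\sup_{0<x<1}\ \frac{\frac12\ln p-\ln(1+x+\dots+x^{p-1})}{(p-1)\ln(1/x)} .
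\end{equation}

\begin{lem}
We have $\gamma_2>0.11$, and $\gamma_p>1/(12\sqrt p)$ for every prime $p$.
\end{lem}

\begin{proof}
The choice $x=1/8$ gives $\gamma_2>0.11$, and $x=1/4$ gives $\gamma_3>0.1$. For $p\ge5$, take $x=\exp(-4/\sqrt p)$. Then $1+x+\dots+x^{p-1}\le (1-x)^{-1}\le 1+\sqrt p/4$. So the numerator in \eqref{eq:gamma} is at least $-\ln(1/\sqrt p+1/4)>1/3$, while the denominator is less than $4\sqrt p$.
\end{proof}

\begin{lem}\label{lem:affine}
Let $m\ge1$ and $c\ge0$ be integers. Suppose that every $v\in\Fq^m$ is assigned an affine subspace $S_v$ of $\Fq^m$ that contains $v$ and has codimension at most $c$. Suppose also that there are no distinct $v,w$ with $w\in S_v$ and $v\in S_w$. Then $c\ge\gamma_p m$.
\end{lem}

\begin{proof}
Identify $\Fq^m$ with $\F_p^{em}$ as an $\F_p$-vector space. Then $S_v$ is the common zero set of at most $ec$ affine linear functions $\lambda$ over $\F_p$. The product of the corresponding polynomials $1-\lambda^{p-1}$ is the indicator function $f_v$ of $S_v$. Since $a^p=a$ in $\F_p$, we can therefore write
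\[
f_v(w)=\sum_{\alpha\in D}a_\alpha(v)\,w^\alpha\qquad\text{with } a_\alpha(v)\in\F_p,
\]
where $D$ is the set of all $\alpha\in\{0,1,\dots,p-1\}^{em}$ whose coordinate sum $|\alpha|$ is at most $ec(p-1)$. By hypothesis, the matrix over $\F_p$ with $(v,w)$-entry
\[
f_v(w)f_w(v)=\sum_{\alpha,\beta\in D}\big(a_\alpha(v)\,v^\beta\big)\big(w^\alpha a_\beta(w)\big)
\]
is the identity matrix of order $p^{em}$. The right-hand side expresses it as a sum of $|D|^2$ matrices of rank at most one. Hence $|D|\ge p^{em/2}$. Now, for $0<x<1$,
\[
p^{em/2}\,x^{ec(p-1)}\le\sum_{\alpha\in D}x^{|\alpha|}\le(1+x+\dots+x^{p-1})^{em}.
\]
On taking logarithms, we find that $c/m$ is at least the quotient in \eqref{eq:gamma}.
\end{proof}

\begin{pro}\label{pro:intervals}
Let $V$ be an $\Fq$-vector space of dimension $d\ge2$. Let $\PP\ne\{\LL(V)\}$ be a family of pairwise disjoint intervals in $\LL(V)$.
\begin{enumerate}
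\item[{\rm(i)}] If $\PP$ covers the zero subspace and all points, then some member of $\PP$ has an upper end of codimension at least $\gamma_p(d-1)$.
\item[{\rm(ii)}] If $\PP$ covers $V$ and all hyperplanes, then some member of $\PP$ has a lower end of dimension at least $\gamma_p(d-1)$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (ii) follows from (i) by taking annihilators. To prove (i), let $c$ be the largest codimension of an upper end, and let $[0,B_0]$ be the member of $\PP$ containing the zero subspace. Then $B_0\ne V$, and so $B_0$ lies in a hyperplane $H$. Fix a coset $H_1\ne H$ of $H$. It is an affine space of dimension $d-1$, and distinct vectors in it span distinct points.

For $v\in H_1$, the point $\langle v\rangle$ is not in $[0,B_0]$. The member of $\PP$ containing it thus has a nonzero lower end, and so it is of the form $[\langle v\rangle,B_v]$. The set
\[
S_v:=B_v\cap H_1=v+(B_v\cap H)
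\]
is an affine subspace of $H_1$ that contains $v$ and has codimension at most $c$. For $v\ne w$, the intervals $[\langle v\rangle,B_v]$ and $[\langle w\rangle,B_w]$ are distinct, and hence disjoint. By \eqref{eq:meet}, we cannot have both $w\in S_v$ and $v\in S_w$. Lemma~\ref{lem:affine} now gives $c\ge\gamma_p(d-1)$.
\end{proof}

\section{$q$-Matroids without Tutte Partitions}\label{sec:non}

We can now prove the main theorem. It constrains not only the $q$-matroid itself, but also each of its restrictions and contractions.

\begin{thm}\label{thm:main}
Let $M=(E,\rho)$ be a $q$-matroid of rank $r$ that has a Tutte partition, and let $F\in\LL(E)$.
\begin{enumerate}
\item[{\rm(i)}] If $M|F$ is not prime-free, then its rank is at least $\gamma_p(\dim F-1)$.
\item[{\rm(ii)}] If $M/F$ is not prime-free, then its corank is at least $\gamma_p(n-\dim F-1)$.
\end{enumerate}
In particular, either $M$ is prime-free or
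\begin{equation}\label{eq:main}
\min\{r,\,n-r\}\ge\gamma_p(n-1).
\end{equation}
\end{thm}

\begin{proof}
Let $\PP$ be a Tutte partition of $M$. Note that a $q$-matroid that is not prime-free has a ground space of dimension at least $2$.

(i) The intervals $[A,B\cap F]$, where $[A,B]\in\PP$ and $A\subseteq F$, partition $[0,F]$. Each of them is prime-free, whereas $[0,F]$ is not, so there are at least two of them. Their lower ends satisfy $\dim A=\rho(A)\le\rho(F)$. Thus the assertion follows from Proposition~\ref{pro:intervals}(ii).

(ii) In the same way, the intervals $[A+F,B]$, where $[A,B]\in\PP$ and $F\subseteq B$, partition $[F,E]\cong\LL(E/F)$ into at least two parts. For such an interval, submodularity applied to $F$ and a complement of $F$ in $B$ gives
\[
r=\rho(B)\le\rho(F)+\dim B-\dim F .
\]
Therefore $n-\dim B\le(n-\dim F)-(r-\rho(F))$, and the right-hand side is the corank of $M/F$. Now apply Proposition~\ref{pro:intervals}(i).

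For the last assertion, take $F=E$ in (i) and $F=0$ in (ii).
\end{proof}

For instance, $U_q(r,n)$ has no Tutte partition if $n>1+r/\gamma_p$. More generally, for fixed $q$ and $r$, all but finitely many $q$-matroids of rank $r$ with a Tutte partition are prime-free, where we count up to isomorphism. There are also counterexamples for which \eqref{eq:main} holds.

\begin{cor}
If $n>1+\gamma_p^{-2}$, then for every $r$ with $0<r<n$ there is a $q$-matroid of rank $r$ on $\Fq^n$ that has no Tutte partition.
\end{cor}

\begin{proof}
Let $K$ be the extension of $\Fq$ of degree $n-r+1\ge2$. Take $E=K\times\Fq^{r-1}\subseteq K^r$, and let $\rho(X)$ be the dimension over $K$ of the $K$-span of $X$. Then $M=(E,\rho)$ is a $q$-matroid of rank $r$. For $F=K\times\{0\}$, the restriction $M|F$ is $U_q(1,n-r+1)$, so neither $M|F$ nor $M$ is prime-free. If $M$ had a Tutte partition, then Theorem~\ref{thm:main} would give $1\ge\gamma_p(n-r)\ge\gamma_p^2(n-1)$, a contradiction.
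\end{proof}

\begin{rem}
These examples cannot be repaired by dropping the conditions on the ends in Definition~\ref{def:tutte}. Let $R_M=\sum_X x^{\rho(E)-\rho(X)}y^{\dim X-\rho(X)}$ be the rank generating polynomial of $M$, and let $R_I$ be that of the minor on an interval $I$. What makes a Tutte partition $\PP$ useful is the identity $R_M=\sum_{I\in\PP}R_I$. For an arbitrary partition $\PP$ of $\LL(E)$ into intervals, we have
\[
R_M=\sum_{[A,B]\in\PP}x^{\rho(E)-\rho(B)}\,y^{\dim A-\rho(A)}\,R_{[A,B]}.
\]
Putting $x=y=2$, we see that the identity holds only if every lower end is independent and every upper end is spanning.
\end{rem}

The result for $q$-complexes is a direct application of the same proposition.

\begin{thm}\label{thm:complex}
Let $0<r<n$, and let $\Delta$ be a pure $q$-complex of dimension $r$ on $E$ that contains all points. If $n-r<\gamma_p(n-1)$, then $\Delta$ is not partitionable. In particular, if $M$ is a $q$-matroid without loops whose rank $r$ lies in this range, then $\Delta_M$ is shellable but not partitionable.
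\end{thm}

\begin{proof}
Every facet has codimension $n-r>0$, so the first assertion follows from Proposition~\ref{pro:intervals}(i). The second follows from the first and \cite[Theorem 4.4]{GPR}.
\end{proof}

\section{Uniform $q$-Matroids of Rank or Corank One}\label{sec:one}

For $U_q(n-1,n)$, the problem is closely tied to the decompositions studied in \cite{HH}. We explain this in \S~\ref{ss:proper}. In \S~\ref{ss:binary} we give a recursive construction and settle the case $q=2$.

\subsection{Proper Interval Decompositions}\label{ss:proper}

Let $V$ be an $\Fq$-vector space of dimension at least $2$. A \emph{proper interval decomposition} of $\LL(V)$ is a partition consisting of an interval $[0,H]$ with $H$ a hyperplane, an interval $[P_0,V]$ with $P_0$ a point, and intervals each of which runs from a point to a hyperplane. The lower ends of these last intervals are necessarily the points other than $P_0$ that are not in $H$.

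By \cite{BF}, such a decomposition in dimension $n$ yields a Tutte partition of $U_q(n-1,n)$. The converse holds with a loss of one dimension.

\begin{lem}\label{lem:descend}
Let $n\ge3$. If $\Delta_q(n-1,n)$ is partitionable, then $\LL(\Fq^{n-1})$ has a proper interval decomposition.
\end{lem}

\begin{proof}
The given partition contains an interval $[0,H]$ and, for every point $P\not\subseteq H$, an interval $[P,H_P]$. Here $H$ and the $H_P$ are distinct hyperplanes of $E$. Fix a point $P_0\not\subseteq H$ and put $V:=H_{P_0}$. Intersecting with $\LL(V)$, we obtain the pairwise disjoint intervals
\[
[0,H\cap V],\qquad [P_0,V],\qquad\text{and}\qquad [P,H_P\cap V],
\]
where $P$ runs over the $q^{n-2}-1$ points of $V$ that are not in $H$ and differ from $P_0$. Together they have $2G_{n-2}+(q^{n-2}-1)G_{n-3}$ elements. By \eqref{eq:GR}, they exhaust $\LL(V)$.
\end{proof}

The next fact is due to Hitzemann and Hochst\"attler \cite{HH}. We include a short proof.

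\begin{lem}\label{lem:HH}
If $\LL(\F_2^d)$ has a proper interval decomposition, then $d\le4$.
\end{lem}

\begin{proof}
With $H$ and $P_0$ as above, let $T$ be the set of the $2^{d-1}-1$ vectors outside $H\cup P_0$. For $v\in T$, let $\lambda_v$ be the linear form such that $[\langle v\rangle,\ker\lambda_v]$ belongs to the decomposition. If $v,w\in T$ are distinct, then they are the only vectors of $\langle v,w\rangle$ outside $H$. So $\langle v,w\rangle$ lies in exactly one of the intervals starting at $\langle v\rangle$ and $\langle w\rangle$, which means that $\lambda_v(w)+\lambda_w(v)=1$. Thus the matrix $\big(\lambda_v(w)+\lambda_w(v)\big)_{v,w\in T}$ over $\F_2$ is the sum of the identity matrix and the all-ones matrix. Its rank is at least $|T|-1$ and at most $2d$. Hence $2^{d-1}-2\le2d$, and so $d\le4$.
\end{proof}

\subsection{The Binary Case}\label{ss:binary}

The families of linear forms in the following lemma are a familiar coordinate description of ovoids of hyperbolic quadrics, but no facts about ovoids are needed.

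\begin{lem}\label{lem:ascend}
Let $k\ge1$. Suppose there are linear forms $f_x$ on $\Fq^k$, indexed by $x\in\Fq^k$, such that
\begin{equation}\label{eq:ovoid}
f_x(x-y)\ne f_y(x-y)\qquad\text{whenever } x\ne y.
\end{equation}
If $U_q(k,k+1)$ has a Tutte partition, then so does $U_q(k+1,k+2)$.
\end{lem}

\begin{proof}
Let $E=\Fq\times\Fq^k\times\Fq$, with coordinates $(s,y,z)$. Let $H$ be the hyperplane $s=0$, and let $Q:=\langle(0,0,1)\rangle$. For $x\in\Fq^k$ and $a\in\Fq$, let $I_{x,a}$ be the interval from the point $\langle(1,x,a)\rangle$ to the hyperplane $z=sa+f_x(y-sx)$. By \eqref{eq:meet}, if $I_{x,a}$ meets $I_{x',a'}$, then
\[
f_x(x'-x)=a'-a=f_{x'}(x'-x),
\]
and \eqref{eq:ovoid} forces $(x,a)=(x',a')$. Moreover, no member of $I_{x,a}$ lies in $H$ or contains $Q$. Consequently, the intervals $I_{x,a}$, the interval $[0,H]$, and the set $[Q,E]\setminus[Q,H]$ are pairwise disjoint. They have
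\[
q^{k+1}G_k+G_{k+1}+(G_{k+1}-G_k)=G_{k+2}
\]
elements in all, and so they partition $\LL(E)$.

Now take a Tutte partition of $U_q(k,k+1)$ on $E/Q$. After a linear change of coordinates, its interval containing the zero subspace is $[0,H/Q]$. Its other intervals lift to a partition of $[Q,E]\setminus[Q,H]$. All the intervals so obtained in $\LL(E)$ have an end of dimension $k+1$, as required by Example~\ref{exa:uniform}.
\end{proof}

\begin{thm}\label{thm:binary}
For $n\ge2$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $U_2(1,n)$ has a Tutte partition.
\item[{\rm(ii)}] $U_2(n-1,n)$ has a Tutte partition.
\item[{\rm(iii)}] $\Delta_2(n-1,n)$ is partitionable.
\item[{\rm(iv)}] $n\le5$.
\end{enumerate}
\end{thm}

\begin{proof}
We saw in Section~\ref{sec:prelim} that (i) and (ii) are equivalent and imply (iii). Lemmas~\ref{lem:descend} and~\ref{lem:HH} show that (iii) implies (iv).

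It remains to prove (ii) for $n\le5$. If $P_1,P_2,P_3$ are the points of $\F_2^2$, then $[0,P_1]$, $[P_2,P_2]$ and $[P_3,\F_2^2]$ form a Tutte partition of $U_2(1,2)$. By Lemma~\ref{lem:ascend}, it now suffices to solve \eqref{eq:ovoid} over $\F_2$ for $k=1,2,3$. A solution restricts to any subspace, so we need only treat $k=3$. Identify $\F_2^3$ with $\F_8$ and put $f_x(y):=\Tr(x^6y)$, where $\Tr$ is the trace to $\F_2$. For $x\ne y$,
\[
f_x(x-y)-f_y(x-y)=\Tr\big((x^6+y^6)(x+y)\big).
\]
If $xy=0$, this equals $\Tr(1)=1$. Otherwise it equals $\Tr(t)+\Tr(t^{-1})$, where $t=x/y\notin\F_2$. One of $t$ and $t^{-1}$ is a root of $X^3+X+1$ and has trace $0$, while the other is a root of $X^3+X^2+1$ and has trace $1$. This proves \eqref{eq:ovoid}.
\end{proof}

\section{Uniform $q$-Matroids of Large Rank}\label{sec:random}

We now show that Tutte partitions do exist in arbitrarily large dimension when the rank and the corank are equal. The same construction partitions $\Delta_q(r,n)$ when $n$ is a little larger than $2r$. To treat the two situations together, let $r\ge1$ and $c:=n-r$, and assume that one of the following holds.
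\begin{enumerate}
\item[(A)] $q\ge16$, $n=2r$, and $\XX:=\{X\in\LL(E):\dim X\ne r\}$.
\item[(B)] $n\ge2r+6$, and $\XX:=\{X\in\LL(E):\dim X<r\}$.
\end{enumerate}
The aim is to cover $\XX$ by disjoint intervals, each with one end in $\XX$ and the other of dimension $r$.

\subsection{Overlaps between Intervals}

For $X\in\XX$, let $t(X):=|\dim X-r|$, and let $\GG(X)$ be the set of $r$-dimensional subspaces that contain $X$ or are contained in $X$. For $B\in\GG(X)$, let $I(X,B)$ be the interval with ends $X$ and $B$.

\begin{defn}
Let $X,X'\in\XX$ and $B'\in\GG(X')$. If $X\notin I(X',B')$, let $w(X;X',B')$ be the proportion of those $B\in\GG(X)$ for which $I(X,B)$ meets $I(X',B')$. If $X\in I(X',B')$, put $w(X;X',B'):=0$. Further, let $\overline w(X;X')$ be the average of $w(X;X',B')$ over all $B'\in\GG(X')$.
\end{defn}

\begin{lem}\label{lem:overlap}
Let $X\in\XX$, and let $X'$ range over the members of $\XX$ with $t(X')\ge t(X)$. Then $w(X;X',B')\le q^{-c}$ for all such $X'$ and all $B'\in\GG(X')$. Moreover,
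\[
\sum_{X'}\overline w(X;X')\le0.145 .
\]
\end{lem}

\begin{proof}
In case (A), taking annihilators preserves all the definitions. So we may assume in both cases that $\dim X=r-t$ with $t\ge1$. Note that $\overline w(X;X')$ is at most the probability that $I(X,B)$ meets $I(X',B')$ when $B\in\GG(X)$ and $B'\in\GG(X')$ are chosen uniformly and independently. We split the sum into two parts.

\smallskip

{\bf Part 1.} $\dim X'=r-t-d$ with $d\ge0$.

By \eqref{eq:meet}, the two intervals meet exactly when $X'\subseteq B$ and $X\subseteq B'$. If $X'\subseteq X$, this implies $X\in I(X',B')$, so that $w(X;X',B')=0$ for all $B'$. Assume then that $X'\not\subseteq X$, and put
\[
u:=\dim(X+X')-\dim X\ge1\qquad\text{and}\qquad s:=\dim(X+X')-\dim X'=u+d .
\]
We may suppose that $u\le t$, since otherwise no $B$ contains $X'$. Working in $E/X$, we see that the proportion of $B\in\GG(X)$ containing $X'$ is $\gb{t}{u}\big/\gb{c+t}{u}$, which is at most $q^{-cu}$ by \eqref{eq:gauss}. In particular, $w(X;X',B')\le q^{-c}$. Likewise, the proportion of $B'\in\GG(X')$ containing $X$ is at most $q^{-cs}$.

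Next, fix $B\in\GG(X)$ and count the subspaces $X'\subseteq B$ with given $u$ and $d$. The intersection $Y=X\cap X'$ has codimension $s$ in $X$, and $X'/Y$ is a $u$-dimensional subspace of $B/Y$ meeting $X/Y$ trivially. Hence the number of such $X'$ is $\gb{r-t}{s}\,q^{us}\gb{t}{u}$. Averaging over $B$, we find that the $X'$ with given $u$ and $d$ contribute at most
\[
\gb{r-t}{s}\gb{t}{u}q^{us-cs}\le\kappa^2q^{s(r-t-s)+u(t-u)+us-cs}=\kappa^2q^{-\delta s-u^2-d(t+s)}
\]
to the sum, where $\delta:=c-r$. Now $u^2\ge u$ and $d(t+s)\ge3d$. So the total contribution of Part 1 is at most
\[
\kappa^2\sum_{u\ge1}\sum_{d\ge0}q^{-(\delta+1)u-(\delta+3)d}=\frac{\kappa^2}{(q^{\delta+1}-1)(1-q^{-\delta-3})}.
\]
In case (A), we have $\delta=0$, $q\ge16$ and $\kappa\le15/14$, so this is less than $0.077$. In case (B), we have $\delta\ge6$ and $\kappa\le4$, so it is less than $0.127$.

\smallskip

{\bf Part 2.} $\dim X'=r+t'$ with $t'\ge t$.

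This occurs only in case (A), where $c=r$. The intervals $[X,B]$ and $[B',X']$ meet exactly when $B=B'$. Hence $w(X;X',B')\le1\big/\gb{c+t}{t}\le q^{-c}$. A given $B$ lies in $\gb{r}{t'}$ subspaces $X'$ of dimension $r+t'$, and for each of them the probability that $B'=B$ is $1\big/\gb{r+t'}{t'}$. By \eqref{eq:gauss}, the total contribution of Part 2 is at most $\sum_{t'\ge1}q^{-(t')^2}\le1/15<0.067$.

\smallskip

Adding the two parts gives the required bound in both cases.
\end{proof}

We also need to know that $\XX$ is not too large.

\begin{lem}\label{lem:size}
In both cases, $18\ln|\XX|<q^c$.
\end{lem}

\begin{proof}
A subspace of dimension less than $r$ is spanned by $r-1$ vectors, so there are at most $q^{n(r-1)}$ such subspaces.

In case (A), this gives $\ln|\XX|\le\ln 2+2r(r-1)\ln q\le\big(2r(r-1)+\frac14\big)\ln q$. On the other hand, $q^r/\ln q>16^r/3$. The inequality $18\big(2r(r-1)+\frac14\big)<16^r/3$ holds for $r=1,2$. From $r=2$ on, its left-hand side grows by a factor of less than $3$ at each step, so it holds for all $r$.

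In case (B), put $k:=c-7$. Then $0\le r-1\le k$ and $n\le2k+8$. Since $k(k+4)\le3\cdot2^k$, we obtain
\[
18\ln|\XX|\le36\,k(k+4)\ln q\le108\cdot2^k\ln q<q^{k+7}=q^c. \qedhere
\]
\end{proof}

\subsection{Construction of the Partitions}

We choose the intervals at random, beginning with the longest ones.

\begin{thm}\label{thm:exist}
Let $r$ be a positive integer.
\begin{enumerate}
\item[{\rm(i)}] If $q\ge16$, then $U_q(r,2r)$ has a Tutte partition.
\item[{\rm(ii)}] If $n\ge2r+6$, then $\Delta_q(r,n)$ is partitionable for every $q$.
\end{enumerate}
\end{thm}

\begin{proof}
We work in case (A) for (i) and in case (B) for (ii). List the members of $\XX$ as $X_1,\dots,X_N$ so that $t(X_1)\ge\dots\ge t(X_N)$. Starting with no intervals, perform the following step for $k=1,\dots,N$.

If $X_k$ lies in an interval already chosen, do nothing. Otherwise, call $B\in\GG(X_k)$ \emph{blocked} if $I(X_k,B)$ meets an interval already chosen. If more than half of the members of $\GG(X_k)$ are blocked, the process \emph{fails} and stops. If not, pick $B_k$ uniformly at random among the unblocked members and choose the interval $I(X_k,B_k)$.

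If the process never fails, then the chosen intervals are disjoint and cover $\XX$. Adding $[B,B]$ for each uncovered subspace $B$ of dimension $r$, we obtain the desired partition. It is therefore enough to show that the process fails with probability less than $1$.

Fix $k$. For $i<k$, put $Z_i:=q^c\,w(X_k;X_i,B_i)$ if an interval is chosen at step $i$, and $Z_i:=0$ otherwise. By Lemma~\ref{lem:overlap}, $0\le Z_i\le1$. If the process fails at step $k$, then $X_k$ lies in no earlier interval, and so the proportion of blocked members of $\GG(X_k)$ is at most $q^{-c}Z$, where $Z:=\sum_{i<k}Z_i$. Thus failure at step $k$ implies $Z>q^c/2$.

Let $\mathbb{E}_i$ denote expectation conditioned on the steps before step $i$. Whenever $B_i$ is picked, it is uniform on at least half of $\GG(X_i)$, and so $\mathbb{E}_i[Z_i]\le2q^c\,\overline w(X_k;X_i)$. Since $2^z\le1+z$ for $0\le z\le1$, it follows that
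\[
\mathbb{E}_i\big[2^{Z_i}\big]\le1+\mathbb{E}_i[Z_i]\le\exp\big(2q^c\,\overline w(X_k;X_i)\big).
\]
Applying this successively for $i=k-1,\dots,1$ and using Lemma~\ref{lem:overlap}, we obtain $\mathbb{E}[2^Z]\le\exp(0.29\,q^c)$. By Markov's inequality, the process fails at step $k$ with probability at most
\[
\exp\Big(\big(0.29-\tfrac12\ln2\big)q^c\Big)<\exp(-q^c/18).
\]
By Lemma~\ref{lem:size}, this is less than $1/N$. Summing over $k$ finishes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm:exist} shows that the linear bound in Theorem~\ref{thm:complex} has the right order of magnitude for every $q$, and that the same is true of \eqref{eq:main} for $q\ge16$. We have not determined the best constants, and we do not know exactly which uniform $q$-matroids have Tutte partitions. In particular, we do not know whether $U_q(r,2r)$ has one for all $r$ when $q<16$.
\end{rem}

\end{document}
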